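\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}

\title{Most large families of matrices have the finiteness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic form of Maesumi's generic finiteness conjecture in every dimension: the proportion of $m$-tuples of real or complex $d\times d$ matrices whose joint spectral radius is attained by a finite product tends to $1$ as $m\to\infty$. For most tuples the optimal product is unique, has no repeated factor and persists under perturbation, so that the joint spectral radius is locally real analytic. Its length tends to infinity in probability.
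\end{abstract}

\section{Introduction}

The joint spectral radius of Rota and Strang \cite{RS60} is the largest exponential growth rate of products from a set of matrices. By the Berger--Wang formula \cite{BW92}, periodic products come arbitrarily close to this rate. We refer to \cite{Jun09} for the general theory.

The worst-case regularity of the joint spectral radius is now understood. It is locally Lipschitz continuous at irreducible sets \cite{Wir02}. Epperlein and Wirth \cite{EW23} proved pointwise H\"older continuity everywhere and conjectured local H\"older continuity with exponent $1/d$, which was confirmed by Colbrook and Stepaniants \cite{CS26}. The behavior at a \emph{typical} family depends on an older question: is the joint spectral radius simply the normalized spectral radius of one product? Lagarias and Wang \cite{LW95} conjectured that every finite family has this \emph{finiteness property}. That is false \cite{BM02,BTV03,HMST11}, but Maesumi \cite[Conjecture~8]{Mae08} conjectured that it is true almost everywhere. Exact algorithms such as \cite{GP13} rely on the property, and their success in experiments is the main evidence for the conjecture; see the discussion in \cite{BL23}. We know of no earlier result that establishes the property on most of the parameter space in arbitrary dimension.

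We measure sets of $m$-tuples of $d\times d$ matrices by their share of the Euclidean unit sphere, and prove that
\begin{enumerate}
\item outside a set of measure at most $Cd^9(\log\log m)^{3/2}/\sqrt{\log m}$, where $C$ is an absolute constant, the finiteness property holds;
\item outside the same set, the optimal product is unique and locally constant and has no repeated factor, the joint spectral radius is locally real analytic, and the Barabanov norm is unique;
\item for fixed $d$ the length of the optimal product tends to infinity in measure, so the first statement cannot be obtained from products of bounded length.
\end{enumerate}
We do not prove Maesumi's conjecture itself, which asks for an exceptional set of measure zero for each fixed $m$.

The closest earlier results concern matrices of rank one and scalar optimization problems. Morris \cite{Mor11} showed that matrices of rank one do not contribute to a failure of the finiteness property, and in \cite{Mor09a} he gave criteria for its stability. The largest matrices in a large random family are close to rank one. However, the number of competing matrices is unbounded, and the error of a rank one approximation accumulates along a product. We deal with this by two isolation arguments at different scales. The idea of isolating an optimum by random weights is due to Mulmuley, Vazirani and Vazirani \cite{MVV87}; see \cite{BV06} for continuous weights and \cite{LS24} for mean weight cycles. Optimal cycles in complete graphs with independent edge weights are studied in \cite{MW12,DSW15}. For Birkhoff averages, generic periodicity was proved by Contreras \cite{Con16}, using perturbations from an infinite-dimensional space.

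Section~\ref{sec:problem} states the results and compares them with the conjecture. Section~\ref{sec:prelim} shows that extremal norms of large random families are nearly Euclidean. In Section~\ref{sec:closing} we estimate the cost of closing up a piece of an optimal trajectory. Section~\ref{sec:coarse} shows that optimal sequences share a periodic skeleton, and Section~\ref{sec:fine} removes the remaining freedom and proves the main theorem. The value of the joint spectral radius and the length of the optimal product are treated in Section~\ref{sec:length}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Problem Statement}\label{sec:problem}

Let $\K=\R$ and $\beta=1$, or $\K=\C$ and $\beta=2$. Let $d\ge2$ and $D:=\beta d^2$. We write $\norm{\cdot}$ for the Euclidean and the spectral norm, $\norm{\cdot}_F$ for the Frobenius norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. The inner product $\langle X,Y\rangle=\operatorname{Re}\tr(X^*Y)$ identifies $\K^{d\times d}$ with $\R^D$.

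Let $\bA=(A_1,\dots,A_m)$ be a tuple in $\K^{d\times d}$. For a word $u=u_0\cdots u_{n-1}$ over $\{1,\dots,m\}$ we put $\abs u=n$ and $A_u=A_{u_{n-1}}\cdots A_{u_0}$. The number of occurrences of the letter $i$ in $u$ is $n_i(u)$, and $u$ is \emph{simple} if no letter occurs twice. The joint spectral radius is
\[
\rho(\bA)=\lim_{n\to\infty}\max_{\abs u=n}\norm{A_u}^{1/n}.
\]
If $\rho(\bA)>0$, the \emph{defect} of a nonempty word is
\[
\delta(u):=\abs u\log\rho(\bA)-\log\rho(A_u)\in[0,\infty].
\]
It is invariant under cyclic shifts of $u$. Words of defect zero are \emph{spectrum maximizing}, and $\bA$ has the \emph{finiteness property} if such a word exists.

\begin{con}[Maesumi]\label{con:M}
For all $d$ and $m$, Lebesgue almost every tuple has the finiteness property.
\end{con}

We will obtain the following stronger property.

\begin{defn}
A tuple $\bA$ is \emph{regular} if there are a simple word $w$ and a neighborhood of $\bA$ in which every tuple $\bA'$ satisfies:
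\begin{enumerate}[(i)]
\item its spectrum maximizing words are exactly the powers of the cyclic shifts of $w$;
\item $A'_w$ has only one eigenvalue of maximal modulus, and this eigenvalue is algebraically simple;
\item $\bA'$ has exactly one Barabanov norm up to scaling.
\end{enumerate}
\end{defn}

Near a regular tuple, $\rho(\bA')=\rho(A'_w)^{1/\abs w}$ is a real analytic function of $\bA'$.

From now on $A_1,\dots,A_m$ are independent with density $(2\pi)^{-D/2}e^{-\norm A_F^2/2}$, and
\[
R:=\sqrt{2\log m}.
\]
Regularity is invariant under scaling of the tuple. Its probability is therefore the normalized measure of the regular tuples in the unit sphere, or in the unit ball, of $(\K^{d\times d})^m$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $d\ge2$ and $m\ge3$
\[
\Pb(\bA\text{ is regular})\ \ge\ 1-C\,\frac{d^9(\log\log m)^{3/2}}{\sqrt{\log m}}.
\]
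\end{thm}

Thus the dimension may grow with $m$, for instance like $(\log m)^{1/19}$. For $d=2$ the probability is less than $1$ for every $m$, because uniqueness of the spectrum maximizing word fails on a nonempty open set \cite{BL23}. In comparison with Conjecture~\ref{con:M}, the theorem has a stronger conclusion and a larger exceptional set.

\begin{thm}\label{thm:length}
Fix $d$ and let $m\to\infty$. Then, in probability,
\[
\rho(\bA)=R+\frac{(\beta d-2)\log R+(1+o(1))\log\log R}{R},
\]
and the length of the shortest spectrum maximizing word tends to infinity.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

We use the same symbol for a norm $v$ on $\K^d$ and for its operator norm. The norm is \emph{extremal} if $v(A_i)\le\rho(\bA)$ for all $i$. It is a \emph{Barabanov norm} if $\max_iv(A_ix)=\rho(\bA)v(x)$ for all $x$. We use two classical facts \cite{Bar88,Wir02}: $\rho$ is continuous, and every irreducible tuple has a Barabanov norm.

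\subsection{Exterior products}

We have $\norm{x\wedge x'}=\norm x\norm{x'}\sin\angle(x,x')$, and $\sin\angle$ is a metric on the lines in $\K^d$. The quantity $\norm{\Lambda^2B}=\sigma_1(B)\sigma_2(B)$ is submultiplicative. It bounds the modulus of the product of the two largest eigenvalues of $B$, and $\norm{Bx\wedge Bx'}\le\norm{\Lambda^2B}\norm{x\wedge x'}$. The Cauchy--Schwarz inequality in $\Lambda^2\K^d$ reads
\begin{equation}\label{eq:wedge}
\abs{(y^*x)(y'^*x')-(y^*x')(y'^*x)}\le\norm{x\wedge x'}\,\norm{y\wedge y'}.
\end{equation}

\subsection{Round tuples}

By enlarging $C$ in Theorem~\ref{thm:main}, we may assume that $d^9(\log R)^{3/2}\le cR$ for a small absolute constant $c$. Then $R$ exceeds any prescribed absolute constant, and $4\le D\le R^{1/4}$. We use this without further comment. Set
\begin{gather*}
r_+:=R+\frac{3D\log R}{R},\qquad r_-:=R-\frac{4\log R}{R},\qquad r_*:=R-\frac{11D\log R}{R},\\
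\Delta:=\frac{5D\log R}{R^2},\qquad \tau:=3\sqrt\Delta .
\end{gather*}
Then $r_+/r_-\le e^\Delta$, $r_*\le e^{-2\Delta}r_-$ and $R^{-1}\le\tau\le R^{-1/2}$.

\begin{defn}
A tuple is \emph{round} if $\max_i\norm{A_i}_F<r_+$ and $\max_i\abs{y^*A_ix}>r_-$ for all unit vectors $x,y$.
\end{defn}

By compactness of the unit sphere, round tuples form an open set.

\begin{lem}\label{lem:roundprob}
$\bA$ is round with probability at least $1-2R^{-2}$.
\end{lem}

\begin{proof}
For $r^2\ge D$ the Chernoff bound gives
\begin{equation}\label{eq:tail}
\Pb(\norm{A_1}_F\ge r)\le(er^2/D)^{D/2}e^{-r^2/2}\le r^De^{-r^2/2}.
\end{equation}
Since $m=e^{R^2/2}$, the first condition fails with probability at most $r_+^DR^{-3D}\le R^{-2}$.

Let $r=R-3R^{-1}\log R$. For a unit vector $E\in\R^D$ we have $m\,\Pb(\langle E,A_1\rangle\ge r)\ge me^{-r^2/2}/(3R)\ge R^2/4$. Take an $R^{-2}$-net of the unit sphere with at most $(3R^2)^D$ points. Outside an event of probability at most $(3R^2)^De^{-R^2/4}\le R^{-2}$, every point $E$ of the net satisfies $\max_i\langle E,A_i\rangle\ge r$. Together with the first condition, this gives $\max_i\langle E,A_i\rangle\ge r-2/R>r_-$ for every unit vector $E$. Take $E=yx^*$.
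\end{proof}

\begin{lem}\label{lem:ecc}
A round tuple is irreducible and satisfies $r_-\le\rho(\bA)\le r_+$. If an extremal norm $v$ is normalized by $\max_{\norm x=1}v(x)=1$, then $e^{-\Delta}\norm x\le v(x)\le\norm x$ for all $x$.
\end{lem}

\begin{proof}
A nontrivial invariant subspace would give unit vectors $x,y$ with $y^*A_ix=0$ for all $i$. So the tuple is irreducible, and extremal norms exist. Clearly $\rho(\bA)\le r_+$.

Choose $y$ with $v(y)=\norm y=1$. A functional supporting $v$ at $y$ has Euclidean norm at most $1$ and takes the value $1$ at $y$, so it equals $y^*$. Hence for every unit vector $x$
\[
\rho(\bA)v(x)\ge\max_iv(A_ix)\ge\max_i\abs{y^*A_ix}>r_- .
\]
This yields both remaining bounds.
\end{proof}

\section{Closing and splicing trajectories}\label{sec:closing}

Fix a round tuple and a normalized extremal norm $v$, and put $B_i=A_i/\rho(\bA)$. Then $\norm{B_i}_F\le e^\Delta$, and $\norm{B_u}\le e^\Delta$ for every word $u$. Define
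\[
\loss(u):=-\log v(B_u)\ge0.
\]
The loss does not increase when we pass to a block of consecutive letters, and $\loss(u^j)\le j\delta(u)$.

As in Morris' work on Mather sets \cite{Mor13}, we study the sequences $\xi\in\{1,\dots,m\}^\Z$ all of whose finite blocks have loss zero. We call them \emph{extremal}. There are words of loss zero of every length, so extremal sequences exist by compactness. By Gelfand's formula, the periodic sequence $u^\infty$ is extremal if and only if $\delta(u)=0$.

A \emph{trajectory along $u$ with loss $\lambda\in[0,\Delta]$} is a sequence $x_{j+1}=B_{u_j}x_j$ with $v(x_0)=1$ and $v(x_n)=e^{-\lambda}$, where $n=\abs u$. If $\loss(u)\le\Delta$, there is one with $\lambda=\loss(u)$. Let $y_n^*$ support $v$ at $x_n$, and put $y_j=B_{u_j}^*y_{j+1}$. Then for all $j$ and $z$
\begin{equation}\label{eq:dual}
v(x_j)\le1,\qquad\abs{y_j^*z}\le v(z),\qquad y_j^*x_j=e^{-\lambda}.
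\end{equation}
In particular $e^{-\Delta}\le\norm{x_j}\le e^\Delta$ and $e^{-2\Delta}\le\norm{y_j}\le1$.

\begin{lem}\label{lem:angles}
Consider a trajectory along $u$.
\begin{enumerate}[(i)]
\item Let $i=u_j$. Then $\sigma_1(A_i)\ge r_*$, $\sigma_2(B_i)\le\tau$ and $\norm{\Lambda^2B_i}\le\tau$. The angle between $x_j$ and the leading right singular vector of $B_i$ has sine at most $\tau$. The same holds for $y_{j+1}$ and the leading left singular vector.
\item Consider also a trajectory $x'_j$, with dual vectors $y'_j$, along $u'$. If $u_{p+j}=u'_{q+j}$ for $0\le j<k$, where $k\ge1$, then
\[
\norm{x_p\wedge x'_q}\,\norm{y_p\wedge y'_q}\le6\tau^{k+2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\norm{B_ix_j}\ge e^{-2\Delta}\norm{x_j}$. So the singular values of $B_i$ satisfy $\sigma_1\ge e^{-2\Delta}$ and $\sigma_2^2\le e^{2\Delta}-e^{-4\Delta}\le7\Delta$, which gives the first three bounds. The angle $\theta$ in question satisfies $e^{-4\Delta}\le\sigma_1^2\cos^2\theta+\sigma_2^2\sin^2\theta$, whence $\sin^2\theta\le7\Delta/(\sigma_1^2-\sigma_2^2)\le\tau^2$. The same argument applies to $B_i^*$ and $y_{j+1}$.

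(ii) Part (i) for the first common letter gives $\norm{x_p\wedge x'_q}\le3\tau$. For the last common letter it gives $\norm{y_{p+k}\wedge y'_{q+k}}\le2\tau$. Pulling back through the $k$ common letters multiplies this by at most $\tau^k$.
\end{proof}

Approximating the joint spectral radius by closing up extremal trajectories is the method of \cite{Mor09b}. We need a version in which the error is the \emph{product} of the primal and the dual mismatch.

\begin{lem}\label{lem:closing}
Consider a trajectory along $u$ with loss $\lambda$, and let $0\le p<q\le\abs u$. If $\varepsilon:=\norm{x_p\wedge x_q}\norm{y_p\wedge y_q}\le1/100$, then
\[
\delta(u_p\cdots u_{q-1})\le\lambda+10\varepsilon .
\]
\end{lem}

\begin{proof}
Let $P=B_{u_p\cdots u_{q-1}}$, so that $x_q=Px_p$, $y_p=P^*y_q$ and $\norm{\Lambda^2P}\le\tau$. Put $\alpha_j=y_q^*P^jx_p$. By \eqref{eq:dual}, $\alpha_1=e^{-\lambda}$ and $\abs{\alpha_0},\abs{\alpha_2}\le1$. Applying \eqref{eq:wedge} to $P^{j-1}x_p$, $P^{j-1}x_q$, $y_q$, $y_p$ gives
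\[
\abs{\alpha_{j+1}\alpha_{j-1}-\alpha_j^2}\le\varepsilon\tau^{j-1},\qquad j\ge1.
\]
The case $j=1$ shows $\abs{\alpha_0}\ge1/2$. Let $\theta_j=\alpha_{j+1}/\alpha_j$, so that $\abs{\theta_0}\ge e^{-\lambda}$. If $\abs{\theta_0},\dots,\abs{\theta_{j-1}}\ge1/2$, then $\abs{\alpha_j\alpha_{j-1}}\ge4^{-j}$, and therefore
\[
\abs{\theta_j-\theta_{j-1}}\le4^j\tau^{j-1}\varepsilon\le2^{3-j}\varepsilon .
\]
By induction, all $\theta_j$ are defined and $\abs{\theta_j}\ge e^{-\lambda}-8\varepsilon\ge e^{-\lambda-10\varepsilon}$. The claim follows from $\rho(P)\ge\limsup_j\abs{\alpha_j}^{1/j}$.
\end{proof}

\begin{cor}\label{cor:closing}
\begin{enumerate}[(i)]
\item Let $\abs u=\ell+k$ with $\ell,k\ge1$, let $\loss(u)\le\Delta$, and suppose that $u_j=u_{\ell+j}$ for $0\le j<k$. Then $\delta(u_0\cdots u_{\ell-1})\le\loss(u)+60\tau^{k+2}$.
\item If $i$ is a letter and $ui$ and $iu'$ have loss zero, then $\loss(uiu')\le7\tau^3$.
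\end{enumerate}
\end{cor}

\begin{proof}
Part (i) combines the two lemmas. For (ii), take trajectories with loss zero along $ui$ and $iu'$. Let $x,y$ and $x',y'$ be their vectors just before the common letter. By \eqref{eq:wedge} and Lemma~\ref{lem:angles}, $\abs{1-(y^*x')(y'^*x)}\le6\tau^3$. As $\abs{y^*x'}\le1$, we obtain $v(B_{uiu'})\ge\abs{y'^*x}\ge1-6\tau^3$.
\end{proof}

For fixed $d$, cutting at a repeated letter thus costs $R^{-3}$ up to logarithms. The logarithms of the norms of the largest matrices fluctuate on the larger scale $R^{-2}$. The next section exploits this gap.

\section{Isolation by rescaling}\label{sec:coarse}

For a tuple with $\rho(\bA)>0$ put $\Phi(z)=\log\rho(e^{z_1}A_1,\dots,e^{z_m}A_m)$, $z\in\R^m$. For $s>0$ define
\[
f_i^+=\frac{\Phi(se_i)-\Phi(0)}s,\qquad f_i^-=\frac{\Phi(0)-\Phi(-se_i)}s,\qquad\Theta_s=\sum_{i=1}^m(f_i^+-f_i^-).
\]

\begin{lem}\label{lem:secants}
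We have $0\le f_i^-\le f_i^+$ and $\sum_if_i^-\le1$. Every nonempty word $u$ satisfies
\begin{equation}\label{eq:count}
\abs uf_i^--\delta(u)/s\ \le\ n_i(u)\ \le\ \abs uf_i^++\delta(u)/s .
\end{equation}
If $sR^2\le1/4$, then $\E\Theta_s\le8sR^2$.
\end{lem}

\begin{proof}
The function $\Phi$ is a limit of maxima of nondecreasing affine functions, so it is convex and nondecreasing. Adding a constant to all coordinates adds the same constant to $\Phi$. Hence a subgradient $f$ at $0$ satisfies $f_i^-\le f_i\le f_i^+$ and $\sum_if_i=1$. The inequalities \eqref{eq:count} are rearrangements of $\abs u\Phi(\pm se_i)\ge\log\rho(A_u)\pm sn_i(u)$.

Observe that $f_i^+$ is the value of $f_i^-$ for the tuple in which $A_i$ is replaced by $e^sA_i$. The density of $e^sA_i$ relative to that of $A_i$, at a point $X$, is at most $\exp(s\norm X_F^2)$. Therefore
\[
\E\Theta_s\le\E\sum_if_i^-\bigl(e^{s\norm{A_i}_F^2}-1\bigr)\le\E\max_ie^{s\norm{A_i}_F^2}-1 .
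\]
Since $\E e^{\norm{A_i}_F^2/4}=2^{D/2}$, Jensen's inequality bounds the last expectation by $(m2^{D/2})^{4s}\le e^{4sR^2}\le1+8sR^2$.
\end{proof}

This bound involves neither the number of competing letters nor the length of the optimal word. We now fix
\[
k:=200D,\qquad\kappa:=\frac1{100k},\qquad\eta:=100\tau^3,\qquad\zeta:=\tau^{k-1}\le R^{-99D}.
\]
A nonempty word is \emph{tight} if its defect is at most $\eta$. It is \emph{sharp} if it is simple, has length at least $k$, and has defect at most $\zeta$. Sharp words are tight. By Corollary~\ref{cor:closing}(i),
\begin{equation}\label{eq:tight}
\text{if $u$ begins with $i$ and }\loss(ui)\le7\tau^3,\text{ then $u$ is tight.}
\end{equation}
Let $\mathcal E_1$ be the event that $\bA$ is round and $\Theta_{\eta/\kappa}\le\kappa^2$. Lemmas~\ref{lem:roundprob} and~\ref{lem:secants} and Markov's inequality give
\begin{equation}\label{eq:E1}
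1-\Pb(\mathcal E_1)\le2R^{-2}+8\eta R^2\kappa^{-3}=O\bigl(d^9(\log R)^{3/2}/R\bigr),
\end{equation}
with an absolute implied constant.

\begin{lem}\label{lem:skeleton}
On $\mathcal E_1$ there are an integer $L\ge1$ and a nonempty set $G$ of letters such that every tight word $u$ has the following properties.
\begin{enumerate}[(i)]
\item At most $5\kappa\abs u$ positions of $u$ carry letters outside $G$.
\item $\abs u\ge0.9L$, and $u$ contains every letter of $G$.
\item If some letter of $G$ occurs exactly once in $u$, then all of them do, and $\abs u\le1.1L$.
\end{enumerate}
\end{lem}

\begin{proof}
Use \eqref{eq:count} with $s=\eta/\kappa$, so that the error term is at most $\kappa$ for tight words. Two equal letters at minimal distance in an extremal sequence yield, by \eqref{eq:tight}, a simple tight word. Let $L$ be its length. Its letters satisfy $Lf_i^+\ge1-\kappa$ and $Lf_i^-\le1+\kappa$. Let $G$ consist of those among them for which $L(f_i^+-f_i^-)\le\kappa$. As $\Theta_s\le\kappa^2$, we have $\abs G\ge(1-\kappa)L$, and
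\begin{equation}\label{eq:good}
1-2\kappa\le Lf_i^-\le Lf_i^+\le1+2\kappa,\qquad i\in G.
\end{equation}
Thus $\sum_{i\in G}f_i^-\ge1-3\kappa$, and consequently $\sum_{i\notin G}f_i^+\le3\kappa+\kappa^2$.

Let $u$ be tight. Since $n_i(u)$ is an integer, \eqref{eq:count} gives $(1-\kappa)n_i(u)\le\abs uf_i^+$ for all $i$. Summing over $i\notin G$ proves (i). In particular $u$ contains a letter of $G$, and the same inequality with \eqref{eq:good} gives $\abs u\ge0.9L$. The lower bound in \eqref{eq:count} is then positive for all $i\in G$, which proves (ii). Finally, if $n_i(u)=1$ for some $i\in G$, then $(1-2\kappa)\abs u/L\le1+\kappa$. So $\abs u\le1.1L$, and the upper bound in \eqref{eq:count} is less than $2$ for all letters of $G$.
\end{proof}

\begin{prop}\label{prop:skeleton}
On $\mathcal E_1$ the following hold for each normalized extremal norm.
\begin{enumerate}[(i)]
\item There is a cyclic order on $G$ such that, in every extremal sequence, the letters of $G$ recur in this order infinitely often in both directions.
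\item If $L\le2k$, extremal sequences contain no other letters.
\item If $L>2k$, every two-letter block of an extremal sequence occurs in $w^\infty$ for some sharp word $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be extremal and $g=\abs G$. Each block of length $m+1$ has a repeated letter, so it contains a tight word and hence all of $G$. Let $(p_n)_{n\in\Z}$ list the positions of the letters of $G$ in increasing order. The block from one occurrence of $i\in G$ up to, but excluding, the next is tight. By Lemma~\ref{lem:skeleton}(iii) it contains each letter of $G$ once. So $\xi$ runs through $G$ in a fixed cyclic order, and the words
\[
w^{(n)}:=\xi_{p_n}\xi_{p_n+1}\cdots\xi_{p_{n+g}-1}
\]
are tight and have length at most $1.1L$.

(i) Suppose that the next letter of $G$ after $i$ is $j$ in $\xi$, but is $j'\ne j$ in another extremal sequence $\xi'$. Neither the block of $\xi'$ from $j$ to the next $i$ nor the block of $\xi$ from $i$ to the next $j$ contains $j'$. Splice them at $i$ and delete the final $j$. By Corollary~\ref{cor:closing}(ii) and \eqref{eq:tight} the result is tight. This contradicts Lemma~\ref{lem:skeleton}(ii).

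(ii) The number of positions of $w^{(n)}$ outside $G$ is at most $5.5\kappa L<1$.

(iii) Call $n$ a \emph{gap} if $p_{n+1}>p_n+1$. By Lemma~\ref{lem:skeleton}(i), any $g$ consecutive integers contain at most $6\kappa g$ gaps. Call $n$ \emph{clean} if neither $n+j$ nor $n+g+j$ is a gap for $0\le j<k$. Since $2k\cdot6\kappa<1$, any $g$ consecutive integers contain a clean one.

For clean $n$, the blocks of length $k$ starting at $p_n$ and $p_{n+g}$ agree. Corollary~\ref{cor:closing}(i) gives $\delta(w^{(n)})\le60\tau^{k+2}\le\zeta$. Also $\abs{w^{(n)}}\ge0.9L\ge k$. Suppose that a letter $i$ occurs twice in $w^{(n)}$. Then a cyclic shift of $w^{(n)}$ has the form $uu'$, where both $u$ and $u'$ begin with $i$. The words $ui$ and $u'i$ are blocks of $(w^{(n)})^2$, so they have loss at most $2\zeta$. Hence $u$ and $u'$ are tight, and $1.1L\ge\abs u+\abs{u'}\ge1.8L$, which is absurd. So $w^{(n)}$ is sharp.

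Every position $p$ satisfies $p_n\le p<p_{n+g}$ for some clean $n$. As $\xi_{p_{n+g}}=\xi_{p_n}$, the block $\xi_p\xi_{p+1}$ occurs in $(w^{(n)})^\infty$.
\end{proof}

\section{The finiteness property}\label{sec:fine}

It remains to show that there is only one sharp word up to cyclic shift. Rescaling cannot distinguish two orderings of the same letters. But a simple word depends linearly on each of its matrices, so we can use the following isolation lemma for linear functionals.

\begin{lem}\label{lem:support}
Let $\mathcal P\subset\R^D$ be compact, with support function $h(X)=\max_{P\in\mathcal P}\langle P,X\rangle$ and with $M:=\max_{P\in\mathcal P}\norm P_F>0$. For $t>0$, let $Z$ be the set of $X\in[-2R,2R]^D$ for which there are $P,P'\in\mathcal P$ with
\[
\min\{\langle P,X\rangle,\langle P',X\rangle\}\ge h(X)-t^3M,\qquad\norm{P-P'}_F\ge tM .
\]
Then $Z$ has Lebesgue measure at most $16D^2(4R)^{D-1}t\le R^{2D}t$.
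\end{lem}

\begin{proof}
Put $s=4\sqrt D\,t^2$. For a coordinate vector $E$ let $H_E(X)=h(X+sE)+h(X-sE)-2h(X)$. As $h$ is convex and $M$-Lipschitz, $H_E$ is nonnegative, and its integral over any line parallel to $E$ is at most $2s^2M$. If $X\in Z$, then $\abs{\langle P-P',E\rangle}\ge tM/\sqrt D$ for some $E$, and so
\[
H_E(X)\ge stM/\sqrt D-2t^3M=2t^3M .
\]
Apply Markov's inequality on the cube, and sum over the $D$ choices of $E$.
\end{proof}

Put $N=R^{14D}$ and $t=R^{-30D}$. For a letter $i$ and an integer $k\le\ell\le N$, let $\mathcal U_{i,\ell}$ be the set of words $u$ of length $\ell-1$ that avoid $i$ and satisfy $A_u\ne0$ and $\sigma_2(A_u)\le2\zeta\sigma_1(A_u)$. Let $Z_{i,\ell}$ be the set in Lemma~\ref{lem:support} for
\[
\mathcal P=\{\theta A_u^*\;;\;u\in\mathcal U_{i,\ell},\ \theta\in\K,\ \abs\theta=1\},\qquad h(X)=\max_{u\in\mathcal U_{i,\ell}}\abs{\tr(A_uX)},
\]
with $Z_{i,\ell}=\emptyset$ if $\mathcal U_{i,\ell}=\emptyset$. This set does not depend on $A_i$. Call $i$ \emph{large} if $\norm{A_i}_F\ge r_*$, and let $\mathcal E_2$ be the event that
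\begin{enumerate}[(a)]
\item there are at most $N$ large letters;
\item $\Theta_t\le R^4t$;
\item $A_i\notin Z_{i,\ell}$ for all large $i$ and all $k\le\ell\le N$.
\end{enumerate}
We have $e^{-r_*^2/2}\le R^{11D}/m$. By \eqref{eq:tail} the expected number of large letters is at most $R^{12D}$, so (a) fails with probability at most $R^{-2D}$. By Lemma~\ref{lem:secants}, (b) fails with probability at most $8R^{-2}$. For (c), condition on the matrices other than $A_i$. The density of $A_i$ is at most $R^{11D}/m$ where $i$ is large, so (c) fails with probability at most $mN(R^{11D}/m)R^{2D}t=R^{-3D}$. Altogether
\begin{equation}\label{eq:E2}
\Pb(\mathcal E_2)\ge1-10R^{-2}.
\end{equation}

\begin{prop}\label{prop:unique}
On $\mathcal E_1\cap\mathcal E_2$, any two sharp words are cyclic shifts of each other.
\end{prop}

\begin{proof}
Let $w,w'$ be sharp, of lengths $\ell,\ell'$, and write $\rho=\rho(\bA)$. Their letters are large by Lemma~\ref{lem:angles}, so $\ell,\ell'\le N$.

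\emph{Step 1: the words have the same letters.} Use \eqref{eq:count} with $s=t$. By (b), for all $i$,
\[
\abs{n_i(w)-\ell f_i^-}\le NR^4t+\zeta/t\le\omega:=2NR^4t,
\]
and likewise for $w'$. A letter $i\in G$ occurs exactly once in each word. For this letter $f_i^-\ge1/(2N)$ and $\abs{\ell-\ell'}f_i^-\le2\omega$. Since $4N\omega<1$, we get $\ell=\ell'$. Then $\abs{n_j(w)-n_j(w')}\le2\omega<1$ for all $j$.

\emph{Step 2: they enter each letter in nearly the same direction.} Fix one of the letters $i$, and shift the words to the forms $iu$ and $iu'$. By Lemma~\ref{lem:angles}, $\norm{\Lambda^2B_u}\le\tau^{\ell-1}\le\zeta$. Also $\norm{B_u}\ge\rho(B_uB_i)/\norm{B_i}\ge e^{-\zeta-\Delta}$. The same holds for $u'$. Hence $u,u'\in\mathcal U_{i,\ell}$.

Every $\tilde u\in\mathcal U_{i,\ell}$ satisfies $\norm{B_{\tilde u}}\le e^\Delta$, and so $\norm{B_{\tilde u}}_F\le2$ and $\norm{\Lambda^2B_{\tilde u}}\le3\zeta$. In particular $\frac12\rho^{\ell-1}\le M\le2\rho^{\ell-1}$. The two largest eigenvalues $\mu_1,\mu_2$ of $B_{\tilde u}B_i$ satisfy $\abs{\mu_1}\le1$ and $\abs{\mu_1\mu_2}\le3\zeta$. If $\abs{\mu_1}\ge1/2$, then $\abs{\mu_2}\le6\zeta$. Otherwise the trace has modulus at most $1/2+d\sqrt{3\zeta}<1$. It follows that
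\[
h(A_i)\le(1+6d\zeta)\rho^\ell,\qquad\abs{\tr(A_uA_i)},\ \abs{\tr(A_{u'}A_i)}\ge(1-7d\zeta)\rho^\ell .
\]
The two bounds differ by at most $52dR\zeta M\le t^3M$. By (c), there is $\theta$ with $\abs\theta=1$ and $\norm{B_u-\theta B_{u'}}\le2t$.

The leading eigenvalues of $B_uB_i$ and $B_{u'}B_i$ are strictly dominant, so they lie in $\K$. Let $x(i),x'(i)\in\K^d$ be corresponding unit eigenvectors. Then $x(i)=B_uz$ and $x'(i)=B_{u'}z'$ with $\norm z,\norm{z'}\le2$. Therefore
\begin{equation}\label{eq:same}
\sin\angle(x(i),x'(i))\le\norm{B_uz\wedge B_uz'}+4t\le4\zeta+4t\le5t .
\end{equation}

\emph{Step 3: each letter has the same successor in both words.} Let $j$ be followed cyclically by $i$ in $w$ and by $i'$ in $w'$. Then $x(i)$ is parallel to $B_jx(j)$, and $x'(i')$ is parallel to $B_jx'(j)$. After normalization, the eigenvectors generate trajectories with loss at most $\zeta$ along the shifted words. So both images have norm at least $e^{-2\Delta}$. From $\norm{\Lambda^2B_j}\le\tau$ and \eqref{eq:same} for $j$ we obtain $\sin\angle(x(i),x'(i'))\le5t$. Now \eqref{eq:same} for $i'$ gives
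\[
\sin\angle(x(i),x(i'))\le10t .
\]
Suppose that $i\ne i'$. Cutting the cyclic word $w$ just before $i$ and just before $i'$ produces two arcs. The eigenvector trajectory along either arc has loss at most $\zeta$, and Lemma~\ref{lem:closing} applies to its endpoints with $\varepsilon\le20t$. Both arcs therefore have defect at most $\zeta+200t\le\eta$. Lemma~\ref{lem:skeleton} now gives $1.8L\le\ell\le1.1L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:E1} and \eqref{eq:E2} it suffices to show that $\bA$ is regular on $\mathcal E_1\cap\mathcal E_2$. Fix a normalized extremal norm. By Propositions~\ref{prop:skeleton} and~\ref{prop:unique}, whether $L\le2k$ or $L>2k$, there is a simple word $w$ such that all two-letter blocks of extremal sequences occur in $w^\infty$. As $w$ is simple, every extremal sequence is a shift of $w^\infty$. Extremal sequences exist, so $\delta(w)=0$. Then $w^\infty$ is extremal for every extremal norm, so the cyclic word $w$ does not depend on the norm.

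The same description holds for nearby tuples. Otherwise there are round tuples $\bA^{(n)}\to\bA$, with normalized extremal norms $v_n$ and extremal sequences $\xi^{(n)}$, such that $\xi^{(n)}_0\xi^{(n)}_1$ does not occur in $w^\infty$. By Lemma~\ref{lem:ecc} and the Arzel\`a--Ascoli theorem, along a subsequence $v_n$ converges locally uniformly to a norm $v$, and $\xi^{(n)}$ converges to a sequence $\xi$. By continuity of $\rho$, both $v$ and $\xi$ are extremal for $\bA$. This is a contradiction.

Now consider such a nearby round tuple. If $\delta(u)=0$, then $u^\infty$ is a shift of $w^\infty$, which gives property (i). Property (ii) follows from $\rho(B_w)=1$ and $\norm{\Lambda^2B_w}\le\tau<1$.

For (iii) we argue as in \cite{Mor09a}. Let $v,v'$ be Barabanov norms and let $x_0$ maximize $v/v'$. Choose $x_{n+1}=B_{i_n}x_n$ with $v(x_n)$ constant. Since $v'(x_n)$ does not increase, every $x_n$ maximizes $v/v'$. All blocks of $(i_n)$ have loss zero, so by compactness this sequence eventually follows $w^\infty$. As $x_n\not\to0$, a subsequence of the lines $\K x_n$ converges to the leading eigenline of $B_w$. Thus $v/v'$ attains its maximum on this line. By symmetry it also attains its minimum there, so it is constant.
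\end{proof}

\section{The length of the optimal product}\label{sec:length}

In this section $d$ is fixed, $m\to\infty$, and constants may depend on $d$. Let $a_i$ and $b_i$ be unit leading left and right singular vectors of $A_i$. A \emph{junction} of a simple word is a pair $(i,j)$ such that $j$ follows $i$ cyclically. We start with an elementary variant of the avalanche principle \cite{GS01}.

\begin{lem}\label{lem:avalanche}
Let $w$ be simple and $0<\alpha\le1/10$. Suppose that $\sigma_2(A_i)\le\alpha\sigma_1(A_i)$ and $\sin\angle(a_i,b_j)\le\alpha$ for all junctions $(i,j)$ of $w$. Then
\[
\log\rho(A_w)=\sum_{(i,j)}\bigl(\log\sigma_1(A_i)+\log\abs{b_j^*a_i}\bigr)+O(\abs w\alpha^3).
\]
\end{lem}

\begin{proof}
Let $z\perp b_i$ and $\norm z\le2\alpha$. Then $A_i(b_i+z)=\sigma_1(A_i)(a_i+z')$, where $z'\perp a_i$ and $\norm{z'}\le2\alpha^2$. Hence $\abs{b_j^*z'}\le2\alpha^3$, and the component of $a_i+z'$ orthogonal to $b_j$ has norm at most $\alpha+2\alpha^2$. So
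\[
A_i(b_i+z)=c\,(b_j+z''),\qquad\abs c=\sigma_1(A_i)\abs{b_j^*a_i}e^{O(\alpha^3)},
\]
with $z''\perp b_j$ and $\norm{z''}\le2\alpha$. Iterate along $w^\infty$. The admissible initial vectors span $\K^d$, so the largest of their growth rates is $\rho(A_w)$.
\end{proof}

Put $\nu=\beta(d-1)$ and introduce the rescaled quantities
\begin{gather*}
X_i=R^2\log\frac{\sigma_1(A_i)}R-(\beta d-2)\log R,\qquad Y_{ij}=-R^2\log\abs{b_j^*a_i},\\
V=R^2\log\frac{\rho(\bA)}R-(\beta d-2)\log R,\qquad V(w)=\frac1{\abs w}\sum_{(i,j)}(X_i-Y_{ij}).
\end{gather*}
The numbers $X_i$ and the lines $\K a_i$, $\K b_i$ are all independent, and the lines are uniformly distributed. In particular the $Y_{ij}$ belonging to the junctions of a simple word are independent.

The singular values of $A_i$ have joint density proportional to
\[
\prod_p\sigma_p^{\beta-1}e^{-\sigma_p^2/2}\prod_{p<q}\abs{\sigma_p^2-\sigma_q^2}^\beta .
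\]
So the density of $\sigma_1$ is asymptotic to a constant times $r^{\beta(2d-1)-1}e^{-r^2/2}$. Moreover, $1-\abs{b_j^*a_i}^2$ has the beta distribution with parameters $\nu/2$ and $\beta/2$. It follows that, for each fixed $K$,
\begin{gather}
X_i\text{ has density }\asymp R^\nu e^{-x}/m\ \text{ on }\abs x\le K\log R,\label{eq:X}\\
\Pb(Y_{ij}\le1)\asymp R^{-\nu},\qquad\E e^{-Y_{ij}}=O(R^{-\nu}).\label{eq:Y}
\end{gather}
Let $\omega=\sqrt{\log\log R}$.

\begin{lem}\label{lem:upper}
With probability tending to $1$, the tuple is regular and its word $w$ satisfies $V\le(1-1/\abs w)\log\log R+2\omega$.
\end{lem}

\begin{proof}
On $\mathcal E_1\cap\mathcal E_2$, Lemma~\ref{lem:angles} shows that the letters of $w$ satisfy $\abs{X_i}\le K\log R$ for a constant $K$. It also shows that at each junction $(i,j)$ the eigenvector trajectory is within angle $O(\tau)$ of both $a_i$ and $b_j$. So Lemma~\ref{lem:avalanche} applies with $\alpha=O(\tau)$, and $V=V(w)+o(1)$.

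We bound the expected number of simple words $u$ of length $\ell$ with $V(u)\ge x$ whose letters all satisfy $\abs{X_i}\le K\log R$. Integrating first over one of the $X_i$, and using \eqref{eq:X} and \eqref{eq:Y}, we obtain the bound
\[
(C_1R^\nu)^\ell\,(2K\log R)^{\ell-1}e^{-\ell x}\,(\E e^{-Y_{ij}})^\ell\le C_2^\ell(\log R)^{\ell-1}e^{-\ell x},
\]
where $C_1,C_2$ do not depend on $\ell$. For $x=(1-1/\ell)\log\log R+\omega$ this equals $(C_2e^{-\omega})^\ell$. The sum over all $\ell\ge1$ tends to zero.
\end{proof}

\begin{lem}\label{lem:lower}
For each fixed $\ell\ge2$ we have $V\ge(1-1/\ell)\log\log R-\omega$ with probability tending to $1$.
\end{lem}

\begin{proof}
Put $H=\nu\log R/(2\ell)$ and $S=(\ell-1)\log\log R-\omega$. Let $T$ count the simple words of length $\ell$, up to cyclic shift, that satisfy $\abs{X_i}\le H$ and $Y_{ij}\le1$ at all junctions, and $S\le\sum_iX_i\le S+1$. Since $S=o(H)$, \eqref{eq:X} and \eqref{eq:Y} give $\E T\asymp H^{\ell-1}e^{-S}\asymp e^\omega$.

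In $\E T^2$, pairs of words with no common letter contribute at most $(\E T)^2$, and equal pairs contribute $\E T$. Consider distinct cyclic words $u,u'$ with $n\ge1$ common letters and $e$ common junctions. Then $e\le n-1$. Regard each junction $(i,j)$ as an edge between the vertices $a_i$ and $b_j$. The resulting graph is a union of two matchings and has $2\ell-e$ edges. Let $c$ be its number of cycles. Each cycle contains at least two junctions of $u'$ that join common letters and are not junctions of $u$. So $e+2c\le n$, and in all cases $e+c\le n-1$.

On a spanning forest, which has $2\ell-e-c$ edges, the events $Y_{ij}\le1$ are independent. For each of the $\ell-n$ new letters of $u'$ there are at most $m$ choices, and $\Pb(\abs{X_i}\le H)=O(R^\nu e^H/m)$. There are boundedly many overlap patterns, and each contributes at most
\[
O(\E T)\,(R^\nu e^H)^{\ell-n}R^{-\nu(\ell-e-c)}=O(R^{-\nu/2}\,\E T).
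\]
By Chebyshev's inequality, $T>0$ with probability tending to $1$.

If $\bA$ is round, the letters of a counted word $u$ satisfy $\sigma_2(A_i)^2\le r_+^2-\sigma_1(A_i)^2=O(\log R)$, and its junction angles are $O(1/R)$. Lemma~\ref{lem:avalanche} gives $V\ge V(u)-o(1)\ge S/\ell-1-o(1)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Since $\ell$ is arbitrary, the two lemmas show that $V/\log\log R\to1$ and $1/\abs w\to0$ in probability. The formula for $\rho(\bA)$ follows from the definition of $V$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In every dimension, the counterexamples to the finiteness conjecture occupy a vanishing part of the space of $m$-tuples as $m$ grows. Near most tuples, the joint spectral radius is the normalized modulus of a simple eigenvalue of one long product. Its typical regularity is thus real analyticity, in contrast to the worst-case H\"older exponent $1/d$.

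The proof depends on the cost of cutting at a repeated letter being smaller than the random fluctuation of a single matrix. For fixed $m$ there is no such separation of scales, and optimal words do repeat letters, so Conjecture~\ref{con:M} needs a further idea. The Euclidean structure on the space of matrices also matters: the argument does not cover matrices drawn uniformly from the unit ball of the spectral norm, where the largest matrices are not close to rank one. Finally, we have not determined the growth rate of the optimal length, and we make no claim that the bound in Theorem~\ref{thm:main} is sharp.

\begin{thebibliography}{HMST11}
\small

\bibitem[Bar88]{Bar88} N.~E. Barabanov. Lyapunov indicator of discrete inclusions I--III. \emph{Autom. Remote Control} 49 (1988), 152--157, 283--287, 558--565.

\bibitem[BL23]{BL23} J. Bochi and P. Laskawiec. Spectrum maximizing products are not generically unique. arXiv:2301.12574.

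\bibitem[BM02]{BM02} T. Bousch and J. Mairesse. Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture. \emph{J. Amer. Math. Soc.} 15 (2002), 77--111.

\bibitem[BTV03]{BTV03} V.~D. Blondel, J. Theys and A.~A. Vladimirov. An elementary counterexample to the finiteness conjecture. \emph{SIAM J. Matrix Anal. Appl.} 24 (2003), 963--970.

\bibitem[BV06]{BV06} R. Beier and B. V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.} 35 (2006), 855--881.

\bibitem[BW92]{BW92} M.~A. Berger and Y. Wang. Bounded semigroups of matrices. \emph{Linear Algebra Appl.} 166 (1992), 21--27.

\bibitem[Con16]{Con16} G. Contreras. Ground states are generically a periodic orbit. \emph{Invent. Math.} 205 (2016), 383--412.

\bibitem[CS26]{CS26} M.~J. Colbrook and G. Stepaniants. Numerical linear algebra, explained: twenty problem resolutions. arXiv:2611.40370.

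\bibitem[DSW15]{DSW15} J. Ding, N. Sun and D.~B. Wilson. Supercritical minimum mean-weight cycles. arXiv:1504.00918.

\bibitem[EW23]{EW23} J. Epperlein and F. Wirth. The joint spectral radius is pointwise H\"older continuous. arXiv:2311.18633.

\bibitem[GP13]{GP13} N. Guglielmi and V. Protasov. Exact computation of joint spectral characteristics of linear operators. \emph{Found. Comput. Math.} 13 (2013), 37--97.

\bibitem[GS01]{GS01} M. Goldstein and W. Schlag. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. \emph{Ann. of Math.} 154 (2001), 155--203.

\bibitem[HMST11]{HMST11} K.~G. Hare, I.~D. Morris, N. Sidorov and J. Theys. An explicit counterexample to the Lagarias--Wang finiteness conjecture. \emph{Adv. Math.} 226 (2011), 4667--4701.

\bibitem[Jun09]{Jun09} R. Jungers. \emph{The Joint Spectral Radius: Theory and Applications}. Springer, 2009.

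\bibitem[LS24]{LS24} B. Loff and M. Skomra. Smoothed analysis of deterministic discounted and mean-payoff games. arXiv:2402.03975.

\bibitem[LW95]{LW95} J.~C. Lagarias and Y. Wang. The finiteness conjecture for the generalized spectral radius of a set of matrices. \emph{Linear Algebra Appl.} 214 (1995), 17--42.

\bibitem[Mae08]{Mae08} M. Maesumi. Optimal norms and the computation of joint spectral radius of matrices. \emph{Linear Algebra Appl.} 428 (2008), 2324--2338.

\bibitem[Mor09a]{Mor09a} I.~D. Morris. Criteria for the stability of the finiteness property and for the uniqueness of Barabanov norms. arXiv:0909.2800.

\bibitem[Mor09b]{Mor09b} I.~D. Morris. A rapidly-converging lower bound for the joint spectral radius via multiplicative ergodic theory. arXiv:0906.0260.

\bibitem[Mor11]{Mor11} I.~D. Morris. Rank one matrices do not contribute to the failure of the finiteness property. arXiv:1109.4648.

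\bibitem[Mor13]{Mor13} I.~D. Morris. Mather sets for sequences of matrices and applications to the study of joint spectral radii. \emph{Proc. London Math. Soc.} 107 (2013), 121--150.

\bibitem[MVV87]{MVV87} K. Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7 (1987), 105--113.

\bibitem[MW12]{MW12} C. Mathieu and D.~B. Wilson. The min mean-weight cycle in a random network. arXiv:1201.3955.

\bibitem[RS60]{RS60} G.-C. Rota and W.~G. Strang. A note on the joint spectral radius. \emph{Nederl. Akad. Wet., Proc., Ser. A} 63 (1960), 379--381.

\bibitem[Wir02]{Wir02} F. Wirth. The generalized spectral radius and extremal norms. \emph{Linear Algebra Appl.} 342 (2002), 17--40.

\end{thebibliography}
\end{document}
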